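\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{On the D-module of a non-isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z=\{f=0\}$ be a reduced hypersurface germ in $\C^n$ with arbitrary singularities. We show that Bitoun's residue morphism computes the largest punctual quotient of the $\D$-module generated by any piece of the Hodge filtration of $\cO(\star Z),$ or of any mixed Hodge module. For the module generated by $1/f^{l+1},$ this holds for every $f$ if and only if $l\geq n-4.$ In that range we describe the module by residues and compute its colength.
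\end{abstract}

\maketitle

\section{Introduction}

When an analytic function $f$ has an isolated singularity, the $\D$-modules generated by its negative powers are well understood, see \cite{BS}, \cite{MO}, \cite{Bit} and \cite{S22}. The most direct description is Bitoun's: one multiplies a meromorphic function by top forms and takes cohomology classes on the complement of $Z=\{f=0\}.$ This recipe makes sense for every $f.$

This note determines how far it remains valid when the singularity is not isolated. The Hodge and pole order filtrations play parallel roles in the isolated case, but in general they behave differently. For reduced $f$ in $n$ variables, with no hypothesis on the singularities, we obtain:
\begin{itemize}
\item An extension of the main theorem of \cite{Bit} to the modules generated by the pieces of the Hodge filtration, valid for every mixed Hodge module (Theorem \ref{thm: Hodge}).
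\item The same statement for $\D f^{-l-1}$ when $l\geq n-4,$ with a residue criterion for membership and a formula for the colength (Theorem \ref{thm: range} and Corollary \ref{cor: P}). This covers every power of $1/f$ in at most four variables.
\item Counterexamples for every pair $(l,n)$ with $0\leq l\leq n-5,$ so that the range is optimal (Theorem \ref{thm: sharp}).
\item Two germs in five variables, related by a homeomorphism that preserves the filtrations induced by the modules $\D f^{-l-1}$ on all local cohomology groups of the complement, for which $\D\frac1f$ has lengths $5$ and $6$ (Theorem \ref{thm: pair}).
\end{itemize}

Let us be more precise. Let $H'$ be the $n$-th cohomology group of the complement of $Z$ near the origin $o,$ and let $\delta_o$ be the simple $\D$-module supported at $o.$ The pairing $(s,\omega)\mapsto[s\omega]$ defines a morphism $r:\cO(\star Z)\to\delta_o\otimes H'.$ For an isolated singularity with $n\geq3,$ \cite[Theorem 2.2.4]{Bit} states that $r$ is onto and respects the Hodge filtrations, and that its kernel is the pre-image $\cL$ of the intersection cohomology module of $Z.$ Let $M$ be either $F_l\cO(\star Z)$ or $\cO f^{-l-1},$ with $l\geq0,$ and let $[M]$ be accordingly the Hodge piece $F_lH'$ or the pole order piece $P_lH'.$ The theorem then gives an exact sequence
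\begin{equation}\label{eq: main}
0\to(\D M)^{\min}\to\D M\xrightarrow{\ r\ }\delta_o\otimes[M]\to0,
\end{equation}
where $(\D M)^{\min}$ is the minimal extension of the restriction of $\D M$ to the complement of $o.$ In the isolated case this module is always $\cL,$ and the length formulas of \cite{Bit} follow.

For arbitrary singularities, the surjectivity in \eqref{eq: main} is formal, and so is the case $M=\cO(\star Z).$ The difficulty is that $(\D M)^{\min}$ now depends on $M.$ A top form with coefficients in $M$ may be exact without having a primitive with coefficients in $\D M.$ We prove that this never happens for the Hodge filtration, and that it can happen for the pole order filtration exactly when $l\leq n-5.$ For such $l,$ our theorem on $\D F_l$ computes the largest quotient supported at $o$ and not the whole length. There are then composition factors supported at $o$ that $H'$ does not see.

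We rely on Saito's theory of mixed Hodge modules \cite{S88}, \cite{S90}. The strictness properties behind Lemma \ref{lmm: key} are his; a version in higher codimension is due to Chen and Dirks \cite{CD}. Lemma \ref{lmm: r} is standard, and its analogue for formal power series is in \cite{HP}. For arbitrary $f,$ Saito \cite{S21} expresses $\D f^{-\alpha}/\D f^{1-\alpha}$ through a filtration of the nearby cycle module, and L\H{o}rincz and Yang \cite{LY} relate the weight filtration of $\cO(\star Z)$ to $b$-functions. These descriptions are in terms of $\D$-modules rather than of the cohomology of the complement. Our examples lower the pole order of a class by adding a term of higher weight to the equation, an idea taken from \cite{MO} and \cite[Theorem 2]{S22}. Thom--Sebastiani sums are used for a different counterexample in \cite{LY}.

\section{The residue morphism}

\subsection{Setup and conventions}\label{setup}
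Let $X$ be a neighbourhood of the origin $o$ of $\C^n,$ shrunk whenever needed. Our $\D$-modules are analytic, left and regular holonomic. Unless we say otherwise, we identify them with their stalks at $o.$ The de Rham complex $DR(\cN)$ sits in degrees $0,\dots,n,$ and we put $H(\cN)=\cH^nDR(\cN)_o.$ The volume form $dx_1\cdots dx_n$ gives
$$H(\cN)=\cN\Big/\sum_i\partial_i\cN,$$
and we write $[v]$ for the class of $v\in\cN.$ The functor $H$ is right exact, and it is exact on modules supported at $o.$ We let $\cN^{\min}$ be the smallest submodule of $\cN$ whose quotient is supported at $o.$ As in \cite[Lemma 2.2.1]{Bit}, we view $\delta_o\otimes E$ as the module of linear maps $\Omega^n_o\to E$ that vanish on all forms of sufficiently high order at $o.$

We use the following facts from \cite{S88} and \cite[\S2]{S90}. Let $\cM$ underlie a mixed Hodge module.

(H1) Put $t=x_n.$ Let $V$ be the Kashiwara--Malgrange filtration along $t=0,$ indexed so that $\partial_tt-\alpha$ is nilpotent on $\Gr^\alpha_V.$ Any submodule carries the induced $V$-filtration. Write $\psi=\Gr_V^1$ and $\phi=\Gr_V^0.$ Let $F_l\psi\cM$ be the image of $F_l\cap V^1$ and let $F_l\phi\cM$ be the image of $F_{l+1}\cap V^0.$ Then $\partial_t:\psi\cM\to\phi\cM$ underlies a morphism of mixed Hodge modules on $\{t=0\}.$ For $\alpha<0,$ the operator $\partial_t$ maps $F_l\Gr_V^{\alpha+1}$ onto $F_{l+1}\Gr_V^\alpha.$ Hence
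\begin{equation}\label{eq: V}
F_{l+1}\cM=(F_{l+1}\cM\cap V^0\cM)+\partial_tF_l\cM.
\end{equation}

(H2) The filtered module $\Gr^W_k\cM$ is a direct sum of modules with strict support, that is, with irreducible support and no nonzero submodule or quotient of smaller support. A summand whose support has codimension $c$ is generically the direct image of a polarizable rational variation of Hodge structure $\cV$ of weight $k-n+c.$ There its filtration is $F_l=\bigoplus_\alpha\partial^\alpha\otimes F^{c-l+|\alpha|}\cV,$ where $\partial^\alpha$ runs over the monomials in the normal derivatives.

(H3) Let $n\geq2$ and let $Z$ be a hypersurface with reduced equation $f.$ Then $\cO(\star Z)$ underlies a mixed Hodge module with $F_{-1}=0$ and $F_l\subseteq\cO f^{-l-1}.$ Its weight filtration satisfies $W_{n-1}=0,$ $W_n=\cO$ and $W_{n+1}=\cL.$

In the situation of (H3) we put $H'=H(\cO(\star Z))$ and $P_lH'=[\cO f^{-l-1}].$

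\subsection{The Hodge filtration}

We start with two formal lemmas.

\begin{lmm}\label{lmm: r}
For every $\cN,$ the formula $r(s)(\omega)=[s\omega]$ defines a surjection $r:\cN\to\delta_o\otimes H(\cN)$ with kernel $\cN^{\min}.$
\end{lmm}

\begin{proof}
By the Riemann--Hilbert correspondence and adjunction, $\mathrm{Hom}(\cN,\delta_o)$ is dual to $H(\cN).$ By minimality $\cN^{\min}$ has no nonzero map to $\delta_o.$ Thus $H(\cN^{\min})=0$ and $H(\cN)=H(\cN/\cN^{\min}).$ Since $r$ is natural, Kashiwara's equivalence reduces us to $\cN=\delta_o.$ In that case $r$ is an isomorphism by the duality between Taylor coefficients and derivatives of the delta function.
\end{proof}

Let $M$ be an $\cO$-submodule of a $\D$-module $\cM,$ and let $[M]$ be its image in $H(\cM).$ Since $\D=\cO+\sum\partial_i\D,$ every class in $H(\D M)$ is represented by an element of $M.$ Applying the lemma to $\D M$ and to $\cM,$ we see that $r(\D M)=\delta_o\otimes[M],$ and that
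\begin{equation}\label{eq: inj}
\text{\eqref{eq: main} is exact if and only if $H(\D M)\to H(\cM)$ is injective.}
\end{equation}

\begin{lmm}\label{lmm: can}
Let $\cM$ underlie a mixed Hodge module. For every $\D$-submodule $\cN$ there is an exact sequence
$$H(\psi\cN)\xrightarrow{\partial_t}H(\phi\cN)\to H(\cN)\to0,$$
whose second map sends the class of $v\in V^0\cN$ to $[v].$ Moreover $H(\cM)$ carries a functorial mixed Hodge structure whose piece $F^{n-l}$ is $F_lH(\cM):=[F_l\cM].$
\end{lmm}

\begin{proof}
The largest quotient of $\cN$ supported on $\{t=0\}$ is the direct image of the cokernel of $\partial_t:\psi\cN\to\phi\cN,$ and $V^0\cN$ maps to this cokernel by the natural projection \cite[\S3.1]{S88}. By Lemma \ref{lmm: r}, passing to this quotient does not change $H.$ The exact sequence follows from right exactness.

By \eqref{eq: V}, $F_{l+1}H(\cM)$ is the image of $F_lH(\phi\cM).$ By induction on $n,$ the filtered space $H(\cM)$ is therefore the cokernel of a morphism of mixed Hodge structures.
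\end{proof}

This is Saito's mixed Hodge structure $H^0i_o^*\cM,$ where $i_o$ is the inclusion of $o.$ The map $r$ underlies the adjunction morphism $\cM\to i_{o*}H^0i_o^*\cM,$ so it respects the Hodge filtrations.

The next lemma is the main step. Note that $\cN$ is not assumed to underlie a Hodge submodule.

\begin{lmm}\label{lmm: key}
Let $\cM$ underlie a mixed Hodge module, let $l\in\Z,$ and let $\cN$ be a $\D$-submodule containing $F_l\cM.$ If the class of $v\in\cN\cap F_{l+1}\cM$ vanishes in $H(\cM),$ then it vanishes in $H(\cN).$
\end{lmm}

\begin{proof}
We argue by induction on $n.$ For $n=0$ the functor $H$ is the identity and there is nothing to prove.

Let $n>0.$ We may change $v$ by an element of $\partial_tF_l\cM,$ because such an element lies in $\cN\cap F_{l+1}\cM$ and has class zero in $H(\cN).$ By \eqref{eq: V} we may thus assume that $v\in V^0\cM\cap\cN=V^0\cN.$ Its image $\bar v$ in $\phi\cM$ lies in $\phi\cN\cap F_l\phi\cM.$

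By Lemma \ref{lmm: can}, the class $[\bar v]\in F_lH(\phi\cM)$ is in the image of $H(\psi\cM).$ Morphisms of mixed Hodge structures are strict, so it is in the image of $F_lH(\psi\cM).$ Hence there is $w\in F_l\cM\cap V^1\cM$ such that, after replacing $v$ by $v-\partial_tw,$ we have $[\bar v]=0$ in $H(\phi\cM).$

Now $\phi\cN$ is a submodule of $\phi\cM$ containing $F_{l-1}\phi\cM,$ and we still have $\bar v\in\phi\cN\cap F_l\phi\cM.$ The induction hypothesis, with $l-1$ in place of $l,$ gives $[\bar v]=0$ in $H(\phi\cN).$ By Lemma \ref{lmm: can}, $[v]=0$ in $H(\cN).$
\end{proof}

\begin{thm}\label{thm: Hodge}
Let $\cM$ underlie a mixed Hodge module, for instance $\cM=\cO(\star Z)$ for an arbitrary hypersurface $Z.$ For every $l,$ the sequence
$$0\to(\D F_l\cM)^{\min}\to\D F_l\cM\xrightarrow{\ r\ }\delta_o\otimes F_lH(\cM)\to0$$
is exact. More generally, \eqref{eq: main} is exact for every $\cO$-module $M$ with $F_l\cM\subseteq M\subseteq F_{l+1}\cM.$
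\end{thm}

\begin{proof}
A class in the kernel of $H(\D M)\to H(\cM)$ is represented by some $v\in M.$ It vanishes by Lemma \ref{lmm: key} applied to $\cN=\D M.$ We conclude by \eqref{eq: inj}.
\end{proof}

If $Z$ has an isolated singularity and $l\geq0,$ then $(\D F_l\cO(\star Z))^{\min}=\cL.$ We recover \cite[Corollary 2.2.6]{Bit} and, for large $l,$ \cite[Theorem 2.2.4]{Bit}.

\begin{rmk}
One cannot replace $F_{l+1}$ by $F_{l+2}.$ Take $q=xy-zw,$ $f=xq,$ $M=\cO q^{-2}$ and $l=-1.$ The minimal exponent of $q$ is $2,$ so $M\subseteq F_1$ by \cite{S93}. The complement of $Z$ is $(\C^*)^2\times\C^2,$ so $H'=0.$ But $\D M=\cO[1/q],$ and hence $H(\D M)=H^4(GL_2(\C))=\C.$
\end{rmk}

\subsection{Submodules containing $F_{n-4}$}

For large enough submodules of $\cO(\star Z),$ no upper bound on the generators is needed. We first treat a question in one variable.

\begin{lmm}\label{lmm: disc}
Let $\cV$ be a polarizable variation of Hodge structure on a punctured disc, with quasi-unipotent monodromy and $F^2\cV=\cV.$ Let $\cI$ be its minimal extension. If a submodule $\cI'\subseteq\cI$ contains $F^3\cV$ on the punctured disc, then no composition factor of $\cI/\cI'$ is supported at the origin.
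\end{lmm}

\begin{proof}
The number of such factors is $\dim\phi(\cI/\cI').$ The space $\psi\cI$ carries the limit mixed Hodge structure. We have $F^2\psi\cI=\psi\cI$ and $F^3\psi\cI\subseteq\psi\cI',$ since the limit filtration is induced by sections of the Hodge bundles. The logarithm of the monodromy $N$ is a morphism of type $(-1,-1),$ so strictness gives
$$N\psi\cI=N\psi\cI\cap F^2\psi\cI=NF^3\psi\cI.$$
Hence $\psi\cI=\psi\cI'+\ker N.$ As $\cI$ is a minimal extension, $\partial_t:\psi\cI\to\phi\cI$ is onto with kernel $\ker N.$ Therefore $\phi\cI'\supseteq\partial_t\psi\cI'=\phi\cI.$
\end{proof}

\begin{thm}\label{thm: range}
Let $Z$ be an arbitrary hypersurface, $n\geq2,$ and let $l\geq\max(0,n-4).$ Let $\cN$ be a $\D$-submodule of $\cO(\star Z)$ containing $F_l\cO(\star Z),$ and put $\cQ=\cO(\star Z)/\cN.$
\begin{enumerate}
\item The support of $\cQ$ has dimension at most $1,$ and $\delta_o$ is not a composition factor of $\cQ^{\min}.$
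\item The map $H(\cN)\to H'$ is injective. Equivalently, $\cN\cap\ker r=\cN^{\min}.$
\end{enumerate}
\end{thm}

\begin{proof}
(1) Give $\cQ$ the filtration induced by $W.$ Then $\Gr^W_k\cQ$ is a quotient of the sum of the modules $\cI/\D F_l\cI,$ where $\cI$ runs over the strict support summands of $\Gr^W_k\cO(\star Z).$ Fix such a summand, with $c$ and $\cV$ as in (H2). Since $F_{-1}=0$ we have $F^{c+1}\cV=0.$ The weight of $\cV$ is $k-n+c,$ so Hodge symmetry gives
$$F^{k-n}\cV=\cV.$$
If $c-l\leq k-n,$ it follows that $F_l\cI$ generates $\cI$ generically. It then generates $\cI,$ by the strict support condition.

This inequality holds for $k\leq n+1,$ where $c=k-n$ by (H3). Since $l\geq n-4,$ it also holds if $k\geq n+2$ and $c\leq n-2,$ and if $k\geq n+3$ and $c=n-1.$ Apart from summands supported at $o,$ only the case $k=n+2,$ $c=n-1$ is left. There $F^2\cV=\cV,$ and $\D F_l\cI$ generically contains $F^3\cV.$ The support of $\cI$ is an irreducible germ of curve, whose normalization is a homeomorphism from a disc. By the Riemann--Hilbert correspondence and Lemma \ref{lmm: disc}, $\delta_o$ is not a composition factor of $\cI/\D F_l\cI.$

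We have shown that $W_{n+1}\cQ=0.$ Let $\cQ_1\subseteq W_{n+2}\cQ$ be the image of the summands supported on curves. Then $\delta_o$ is not a composition factor of $\cQ_1,$ and $\cQ/\cQ_1$ is supported at $o.$ Since $\cQ^{\min}\subseteq\cQ_1,$ this proves (1).

(2) Put $\cN_0=\D F_l\cO(\star Z)$ and $\cQ_0=\cO(\star Z)/\cN_0.$ By (1) and Lemma \ref{lmm: r}, $H$ vanishes on every submodule of $\cQ_0^{\min}.$ So $H(\cN/\cN_0)$ is the value of $H$ on the image of $\cN/\cN_0$ in $\cQ_0/\cQ_0^{\min}.$ As $H$ is exact on modules supported at $o,$ the map $H(\cN/\cN_0)\to H(\cQ_0)$ is injective. A class in the kernel of $H(\cN)\to H'$ thus dies in $H(\cN/\cN_0),$ and so comes from $H(\cN_0).$ But $H(\cN_0)\to H'$ is injective by Theorem \ref{thm: Hodge}.
\end{proof}

\section{Some corollaries}

\begin{cor}\label{cor: Hodge}
Let $\cM$ underlie a mixed Hodge module.
\begin{enumerate}
\item If $l\leq k$ and $\D F_l\cM=\D F_k\cM$ away from $o,$ then $\D F_k\cM/\D F_l\cM$ is isomorphic to $\delta_o\otimes(F_kH(\cM)/F_lH(\cM)).$
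\item If $s\in F_{l+1}\cM$ lies in $\D F_l\cM$ away from $o,$ then it does so at $o$ if and only if $[s\omega]\in F_lH(\cM)$ for all $\omega\in\Omega^n_o.$
\end{enumerate}
\end{cor}

\begin{proof}
Two submodules that agree away from $o$ have the same minimal submodule $(-)^{\min}.$ Apply Theorem \ref{thm: Hodge} to $F_l\cM$ and $F_k\cM$ for (1), and to $F_l\cM$ and $F_l\cM+\cO s$ for (2).
\end{proof}

We turn to the powers of $1/f.$ Fix a Whitney stratification of $X$ compatible with $Z$ and $o,$ and let $j$ be the inclusion of $X\setminus Z.$ For a stratum $S$ of codimension $c,$ consider the local system $\cH_S=R^cj_*\C|_S.$ Its fibre at a point is the group $H'$ of any transversal slice through that point. Let $\bar P_l\cH_S$ be the smallest local subsystem containing the subspaces $P_lH'$ of all these slices.

\begin{lmm}\label{lmm: slice}
Near $S,$ the largest quotient of $\cO(\star Z)/\D f^{-l-1}$ supported on $S$ corresponds to the local system $\cH_S/\bar P_l\cH_S.$ A section $s$ vanishes in this quotient if and only if, on every slice, the products of $s$ with holomorphic top forms have their classes in $\bar P_l\cH_S.$
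\end{lmm}

\begin{proof}
By the Riemann--Hilbert correspondence, the largest quotient of $\cO(\star Z)$ supported on $S$ is the direct image of $\cO_S\otimes\cH_S.$ Take local coordinates $(x',x'')$ with $S=\{x'=0\},$ and write the image of $s$ as $\sum\partial_{x'}^\alpha\otimes s_\alpha.$ The slices $x''=\mathrm{const}$ are non-characteristic, and on each of them the quotient map restricts to the morphism $r$ of the slice. So the values of $s_\alpha$ are the classes of $x'^\alpha s\,dx',$ up to a nonzero constant. By Kashiwara's equivalence, the image of $\D s$ corresponds to the smallest flat subbundle containing all the $s_\alpha.$ Both assertions follow.
\end{proof}

\begin{cor}\label{cor: P}
Let $f$ be any reduced germ in $n\geq2$ variables and let $l\geq\max(0,n-4).$ Let $C$ run over the one-dimensional strata.
\begin{enumerate}
\item The sequence $0\to(\D f^{-l-1})^{\min}\to\D f^{-l-1}\to\delta_o\otimes P_lH'\to0$ is exact.
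\item An element $s$ of $\cO(\star Z)$ lies in $\D f^{-l-1}$ if and only if its products with holomorphic top forms have their classes in $P_lH'$ at $o,$ and in $\bar P_l\cH_C$ on the slices transversal to each $C.$
\item The multiplicity of $\delta_o$ in $\cO(\star Z)/\D f^{-l-1}$ is $\dim H'/P_lH',$ and
$$\mathrm{length}\,\frac{\cO(\star Z)}{\D f^{-l-1}}=\dim\frac{H'}{P_lH'}+\sum_C\mathrm{rank}\,\frac{\cH_C}{\bar P_l\cH_C}.$$
\end{enumerate}
\end{cor}

\begin{proof}
By (H3), Theorem \ref{thm: range} applies to $\cN=\D f^{-l-1}.$ This gives (1). With $\cQ=\cO(\star Z)/\cN,$ Lemma \ref{lmm: r} gives $\cQ/\cQ^{\min}=\delta_o\otimes(H'/P_lH').$

The first condition in (2) says that the image of $s$ lies in $\cQ^{\min}.$ By Lemma \ref{lmm: slice}, the second says that this image vanishes away from $o.$ Since $\cQ^{\min}$ has no nonzero submodule supported at $o,$ we get (2).

Finally, each composition factor of $\cQ^{\min}$ is the minimal extension of an irreducible local system on some $C.$ Such a local system has rank one because $C$ is a punctured disc. So (3) follows from Lemma \ref{lmm: slice}.
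\end{proof}

There is a version for the Weyl algebra $A_n.$ Let $f\in R=\C[x_1,\dots,x_n]$ be reduced, and take an algebraic Whitney stratification of $\C^n$ compatible with $Z.$

\begin{cor}
For $l\geq\max(0,n-4),$ the length of the $A_n$-module $R[1/f]/A_nf^{-l-1}$ is the sum of the lengths of the local systems $\cH_S/\bar P_l\cH_S$ over the strata $S$ of dimension at most $1.$
\end{cor}

\begin{proof}
By the algebraic Riemann--Hilbert correspondence we may compute with the associated perverse sheaf. Its largest quotient with finite support contributes the terms with $\dim S=0.$ By Theorem \ref{thm: range}, all composition factors of the kernel have one-dimensional support. They are counted by Lemma \ref{lmm: slice}.
\end{proof}

\section{Some examples}

We now show that the bound $l\geq n-4$ cannot be improved. We need two standard facts on vanishing cycles. For a germ $g,$ let $\phi_{g,\mu}$ be the $\D$-module of vanishing cycles with monodromy eigenvalue $\mu,$ and let $N$ be the logarithm of the unipotent part of the monodromy. Let $\cQ_{g,\gamma}$ be the quotient of $\cO[1/g]g^\gamma$ by its simple submodule if $\gamma\notin\Z,$ and by $\cL$ if $\gamma\in\Z.$ Then
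\begin{equation}\label{eq: coker}
\cQ_{g,\gamma}\simeq\phi_{g,\mu}/N\phi_{g,\mu},\qquad\mu=e^{2\pi i\gamma},
\end{equation}
see for example \cite{S21}. Secondly, if $g$ and $h$ are functions of separate variables, the vanishing cycles of $g+h$ near the origin are the external product of those of $g$ and $h,$ compatibly with the monodromies. This is the Thom--Sebastiani theorem in the form of \cite{Ma}.

\subsection{A function of three variables}
Put
$$q=x^5y^5-z^6,\qquad g=x^6q,\qquad a=x^7y^2z^2.$$
We give $x,y,z$ the weights $\frac1{16},\frac1{16},\frac5{48}.$ Then $g$ has weight $1$ and $a$ has weight $w(a)=\frac{37}{48}>\frac{11}{15}.$ Write $\cQ_\pm=\cQ_{g,\pm1/6}$ and $\delta_\pm=\cQ_{q,\pm1/6}.$ Since $g^{1/6}=xq^{1/6},$ we have $\delta_\pm\subseteq\cQ_\pm.$

\begin{lmm}\label{lmm: three}
\begin{enumerate}
\item The modules $\delta_\pm$ are simple and supported at the origin. The element $(xyz)^4q^{-11/6}$ is nonzero in $\delta_+.$
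\item For every $\gamma$ we have $H(\cQ_{g,\gamma})=0.$
\item The modules $\cQ_\pm$ have length $3.$ If $\gamma\in\pm\frac16+\Z$ is negative, then $\cQ_\pm$ is generated by any element congruent to $g^\gamma$ modulo $\delta_\pm.$
\end{enumerate}
\end{lmm}

\begin{proof}
(1) The monodromy eigenvalues of $x^5y^5$ are fifth roots of unity. Its unipotent vanishing cycles are one-dimensional and supported at the origin, where the Milnor fibre consists of five annuli permuted cyclically. The eigenvalues of $z^6$ are the nontrivial sixth roots of unity, each taken once. The first assertion follows from \eqref{eq: coker} and Thom--Sebastiani.

Up to a constant, the form $(xyz)^4q^{-11/6}dx\,dy\,dz$ is the pull-back of $z^4(xy-z^6)^{-11/6}dx\,dy\,dz$ under $(x,y,z)\mapsto(x^5,y^5,z).$ The latter form is not exact, because $z^4dx\,dy\,dz$ is the member of weight $11/6$ of the monomial basis of the vanishing cohomology of $xy-z^6.$ Pull-back by a finite quotient map is injective on cohomology. Since $H$ vanishes on the simple submodule of $\cO[1/q]q^{1/6},$ our element is not in that submodule.

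(2) As $g$ is weighted homogeneous, $H(\cO[1/g]g^\gamma)$ is the third cohomology group of $\{g\neq0\}\subset\C^3$ with coefficients given by $g^\gamma.$ With $y'=xy,$ this space is $\C^*\times\{y'^5\neq z^6\}$ and $g^\gamma=x^{6\gamma}(y'^5-z^6)^\gamma.$ The first factor has no cohomology unless $6\gamma\in\Z.$ In that case the second factor has no $H^2,$ since no monodromy eigenvalue of $y'^5-z^6$ is a sixth root of unity.

(3) The module $\cQ_\pm/\delta_\pm$ is supported on $x=0.$ Under Kashiwara's equivalence it corresponds to $\C\{y,z\}[1/z],$ which has length $2.$ The multiple $x^{-1}q^\gamma$ of $g^\gamma$ corresponds, up to a constant, to the generator $z^{6\gamma}.$ So an element as in the statement generates a submodule whose quotient is supported at the origin. That quotient vanishes by (2).
\end{proof}

The weighted Euler field has only negative eigenvalues on $\delta_\pm.$ Hence homogeneous elements of $\cO[1/q]q^{\pm1/6}$ of positive weight vanish in $\cQ_\pm.$ This applies in particular to $g^\gamma$ for $\gamma>0.$

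\subsection{Adding variables}
Let $m\geq2,$ $n=m+3$ and $h=u_1^{d_1}+\dots+u_m^{d_m},$ with all $d_i\geq2.$ We give $u_i$ the weight $1/d_i$ and choose a monomial $e$ in the $u_i$ of weight $w(e)>\frac4{15}.$ Put
$$f_\epsilon=g+h+\epsilon\,ae.$$
Let $\mathbf p=(p_k)=(x^{11}y^5,-x^6z^6,u_1^{d_1},\dots,u_m^{d_m})$ be the list of terms of $f_0,$ and let $\Sigma=\{\mathbf p=0\}.$

\begin{lmm}\label{lmm: top}
The critical loci of the germs $f_0$ and $f_1$ lie in $\Sigma,$ and both germs are reduced and irreducible. There is a germ of homeomorphism $\Psi,$ equal to the identity on $\Sigma,$ with $f_1\circ\Psi=f_0.$ It identifies the lattices of submodules of $\cO[1/f_0]$ and $\cO[1/f_1].$ For both germs $H'=0.$
\end{lmm}

\begin{proof}
For $|x|\leq1$ we have $|a|\leq|p_1|^{2/5}|p_2|^{1/3}.$ Hence $|ae|\leq\|\mathbf p\|^{1+\eta},$ where $\eta=w(e)-\frac4{15}>0.$ Let $(\theta_k)$ be the vector fields $\frac15y\partial_y,$ $\frac16z\partial_z$ and $\frac1{d_i}u_i\partial_{u_i}.$ Then $\theta_kp_k=p_k,$ and $\theta_k$ kills the other terms of $f_0.$ So
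$$\theta_kf_\epsilon=p_k+O(\|\mathbf p\|^{1+\eta})$$
uniformly for $0\leq\epsilon\leq1.$ Thus the critical points near $o$ lie in $\Sigma.$ As $\Sigma$ has codimension at least $3,$ the hypersurfaces are normal.

Outside $\Sigma,$ consider the time-dependent vector field
$$\xi_\epsilon=-ae\sum_k\frac{\overline{\theta_kf_\epsilon}}{\sum_i|\theta_if_\epsilon|^2}\,\theta_k.$$
It satisfies $\xi_\epsilon f_\epsilon=-\partial_\epsilon f_\epsilon,$ and the coefficient of each $\theta_k$ is $O(\|\mathbf p\|^\eta).$ Along a trajectory, $\|\mathbf p\|$ therefore changes by a bounded factor, and the total displacement is $O(\|\mathbf p\|^\eta).$ So the flow from time $0$ to time $1$ exists near $o,$ and both it and its inverse extend continuously by the identity on $\Sigma.$ This defines $\Psi.$

The de Rham complex of a subquotient of $\cO[1/f_\epsilon]$ is locally constant on the complement of the hypersurface, and on the part of the hypersurface outside $\Sigma.$ So $\Psi$ preserves its constructibility and the dimensions of the supports of its cohomology sheaves. Since $\Psi$ commutes with Verdier duality, it identifies the perverse subobjects of the two complexes $Rj_*\C[n].$ This gives the assertion on lattices.

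The monodromy of $h$ is semisimple. By \eqref{eq: coker} and Thom--Sebastiani, $\cO[1/f_0]/\cL$ is then a direct sum of modules $\iota_+\cQ_{g,\gamma},$ where $\iota$ is the inclusion of $\{u=0\}.$ So $H'=0$ for $f_0$ by Lemma \ref{lmm: three}(2), and hence for $f_1$ too.
\end{proof}

Next we integrate out the variables $u.$ For $\nu\in\prod\frac1{d_i}\Z_{>0},$ put $u^{[\nu]}=\prod u_i^{d_i\nu_i-1}$ and $|\nu|=\sum\nu_i.$ Fix such a vector $\beta,$ with all $\beta_i<1$ and $|\beta|\in\pm\frac16+\Z.$

\begin{lmm}\label{lmm: rho}
For $\epsilon=0,1$ there is a morphism $\rho_\beta:\cO[1/f_\epsilon]\to\iota_+\cQ_\pm$ with the following properties, where $k\geq1$ is an integer.
\begin{enumerate}
\item If $k>|\beta|,$ then $\rho_\beta$ maps $\D f_\epsilon^{-k}$ onto $\iota_+\cQ_\pm.$
\item If $k<|\beta|,$ then $\rho_\beta(\D f_0^{-k})=0.$
\item If $|\beta|=k+\frac16$ and $e^2$ divides $u^{[\beta]},$ then $\rho_\beta(\D f_1^{-k})=\iota_+\delta_+\simeq\delta_o.$
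\end{enumerate}
\end{lmm}

\begin{proof}
We imitate Dirichlet's integral. For $b\in\C\{x,y,z\}$ and $\nu\equiv\beta\bmod\Z^m,$ put
$$I(b\,u^{[\nu]}f_0^{-k})=c(\nu,k)\,b\,g^{|\nu|-k}\in\cQ_\pm,\qquad c(\nu,k)=\frac{\Gamma(\nu_1)\cdots\Gamma(\nu_m)\Gamma(k-|\nu|)}{\Gamma(k)}\neq0.$$
For other $\nu$ let the value be $0.$ The value vanishes for $|\nu|>k,$ so the definition extends termwise to power series in $u.$ If $\mathbf 1_i$ is the $i$-th basis vector, then
$$k\,c(\nu,k+1)=(k-|\nu|)\,c(\nu,k),\qquad k\,c(\nu+\mathbf 1_i,k+1)=\nu_i\,c(\nu,k).$$
The sum of these identities shows that $I$ is unchanged when numerator and denominator are multiplied by $f_0.$ So $I$ is well defined on $\cO[1/f_0].$ The first identity shows that $I$ commutes with $\partial_x,\partial_y,\partial_z.$ The second shows that $I$ kills
$$\partial_{u_i}(u_iu^{[\nu]}f_0^{-k})=d_i\nu_i\,u^{[\nu]}f_0^{-k}-d_ik\,u^{[\nu+\mathbf 1_i]}f_0^{-k-1}.$$
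If the numerator is a monomial not involving $u_i,$ the derivative has $\nu_i=1$ and is killed as well. Thus $I\circ\partial_{u_i}=0.$

For $b\in\cO$ we now put
\begin{equation}\label{eq: series}
I_\epsilon(bf_\epsilon^{-k})=\sum_{j\geq0}\binom{-k}{j}\epsilon^j\,I(b\,a^je^jf_0^{-k-j}).
\end{equation}
The $j$-th term is a $\C\{x,y,z\}$-linear combination of elements
\begin{equation}\label{eq: term}
(a/g)^jg^{|\nu|-k},\qquad\nu\equiv\beta,\quad|\nu|\geq j\,w(e).
\end{equation}
Since $a/g=xy^2z^2/q,$ such an element lies in $\delta_\pm$ as soon as $|\nu|>k.$ Its weight is at least $j(w(a)+w(e)-1)-k,$ and $w(a)+w(e)>1.$ So it vanishes for large $j,$ and \eqref{eq: series} is a polynomial in $\epsilon.$ The three properties just proved for $I$ hold for $I_\epsilon$ as identities of formal series in $\epsilon.$ Being polynomial identities, they hold at $\epsilon=1.$ The same estimates show that \eqref{eq: series} vanishes when $b$ lies in a high power of the ideal $(u).$

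We view $\iota_+\cQ_\pm$ as the module of linear maps $\C[u]\to\cQ_\pm$ that kill a power of $(u),$ and put $\rho_\beta(s)(b)=I_\epsilon(bs).$ By the above, $\rho_\beta$ is $\D$-linear. By Kashiwara's equivalence, $\rho_\beta(\D s)$ is the direct image of the submodule generated by the $I_\epsilon(bs),$ $b\in\cO.$

For (1) we may assume $|\beta|<k<|\beta|+1.$ Take $b=u^{[\beta]}.$ The term $j=0$ of \eqref{eq: series} is a nonzero multiple of $g^{|\beta|-k}.$ The other terms have $|\nu|\geq|\beta|+1>k,$ so they lie in $\delta_\pm.$ We conclude by Lemma \ref{lmm: three}(3).

In (2) and (3), every $\nu\equiv\beta$ satisfies $|\nu|\geq|\beta|>k.$ So all the elements \eqref{eq: term} lie in $\delta_\pm,$ and those with $j=0$ vanish. This proves (2) and one inclusion in (3). For the other, take $b=xu^{[\beta]}/e^2.$ The terms of \eqref{eq: series} are then homogeneous of distinct weights. The term $j=2$ is a nonzero multiple of
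$$xa^2g^{-11/6}=(xyz)^4q^{-11/6}.$$
By Lemma \ref{lmm: three}(1), the sum is nonzero and generates $\delta_+.$
\end{proof}

\subsection{Optimality}

\begin{thm}\label{thm: sharp}
Let $0\leq l\leq n-5.$ There are reduced polynomial germs $f_0,f_1$ in $n$ variables, both with $H'=0,$ such that $\delta_o$ is a quotient of $\D f_1^{-l-1}$ and a composition factor of $\cO[1/f_0]/\D f_0^{-l-1}.$ So parts (1) and (3) of Corollary \ref{cor: P} both fail for this pair $(l,n).$
\end{thm}

\begin{proof}
Let $m=n-3\geq l+2$ and $\beta_i=(l+\frac76)/m<1.$ Take all $d_i$ equal to a large multiple $d$ of $6m,$ and put $e=\prod u_i^{\lfloor(d\beta_i-1)/2\rfloor}.$ Then $e^2$ divides $u^{[\beta]}.$ As $d$ grows, $w(e)$ tends to $|\beta|/2\geq\frac7{12},$ so we may assume $w(e)>\frac4{15}.$ By Lemma \ref{lmm: top}, $H'=0.$ By Lemma \ref{lmm: rho}, $\rho_\beta$ maps $\D f_1^{-l-1}$ onto $\delta_o,$ and maps $\cO[1/f_0]/\D f_0^{-l-1}$ onto $\iota_+\cQ_+,$ which contains $\delta_o.$
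\end{proof}

One might hope to repair Corollary \ref{cor: P} by using all strata and all cohomological degrees. Let $P_lR^ij_*\C$ be the image of $\cH^iDR(\D f^{-l-1})$ in $R^ij_*\C.$ For $i=n$ its stalk at $o$ is $P_lH'.$ By Lemma \ref{lmm: slice}, its restriction to a stratum $S$ of codimension $i$ is $\bar P_l\cH_S.$ Our last result shows that in five variables these filtered sheaves do not determine the length, even when the topology of $f$ is fixed.

\begin{thm}\label{thm: pair}
Let
$$f_\epsilon=x^{11}y^5-x^6z^6+u_1^2+u_2^{21}+\epsilon\,x^7y^2z^2u_2^6.$$
There is a germ of homeomorphism $\Psi$ with $f_1\circ\Psi=f_0$ that identifies the sheaves $P_lR^ij_*\C$ of $f_0$ and $f_1$ for all $i$ and all $l\geq0.$ However, $\D\frac1{f_0}$ has length $5$ and $\D\frac1{f_1}$ has length $6.$
\end{thm}

\begin{proof}
Here $e=u_2^6$ has weight $\frac27>\frac4{15},$ so Lemma \ref{lmm: top} provides $\Psi.$

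We first compute the length of $\cO[1/f_\epsilon]/\cL.$ The critical locus of $g$ is $\{x=0\}\cup\{y=z=0\}.$ Where $x=0\neq z,$ the function $g$ is a unit times $x^6.$ The line $x=z=0$ is fixed pointwise by the circle action with weights $(6,0,5),$ for which $g$ has degree $66.$ The line $y=z=0$ is fixed by the action with weights $(0,6,5),$ for which $g$ has degree $30.$ So $\phi_{g,\mu}=0$ unless $\mu^{330}=1.$ The eigenvalues of $u_1^2+u_2^{21}$ are $-\exp(2\pi ik/21)$ for $1\leq k\leq20,$ each taken once. Only $k=7$ and $k=14$ give $330$-th roots of unity, and these are the two primitive sixth roots. By \eqref{eq: coker} and Thom--Sebastiani, $\cO[1/f_0]/\cL\simeq\iota_+(\cQ_+\oplus\cQ_-)$ has length $6.$ By Lemma \ref{lmm: top}, so does $\cO[1/f_1]/\cL.$

Let $\rho_+$ and $\rho_-$ be the morphisms of Lemma \ref{lmm: rho} for $\beta=(\frac12,\frac23)$ and $\beta=(\frac12,\frac13),$ and put $\rho=(\rho_+,\rho_-).$ In the first case $|\beta|=\frac76$ and $e^2$ divides $u^{[\beta]}=u_2^{13}.$ In the second $|\beta|=\frac56.$ The lemma gives
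$$\rho(\D f_0^{-1})=\iota_+(0\oplus\cQ_-),\qquad\rho(\D f_1^{-1})=\iota_+(\delta_+\oplus\cQ_-).$$
For the second equality, note that the image projects onto both summands, and that these have no common nonzero quotient by Lemma \ref{lmm: three}(2). Moreover $\rho(\D f_\epsilon^{-2})$ contains $\iota_+\cQ_-$ and projects onto $\iota_+\cQ_+,$ so it is the whole target.

The morphism $\rho$ kills $\cL$ for reasons of support, and comparing lengths gives $\ker\rho=\cL.$ Now $\cL$ has length $2$ and is contained in $\D f_\epsilon^{-1}.$ So the lengths are $5$ and $6,$ and $\D f_\epsilon^{-2}=\cO[1/f_\epsilon].$ The last equality settles the comparison of the sheaves for $l\geq1.$

It remains to treat $l=0.$ Multiplication of $u_2$ by a cube root of unity preserves $f_\epsilon$ and the field $\xi_\epsilon,$ so it commutes with $\Psi.$ It fixes the support of $\cO[1/f_\epsilon]/\cL$ pointwise, and so acts on the de Rham complex of this module. By construction, $\rho_+$ and $\rho_-$ transform by two distinct characters that do not depend on $\epsilon.$ The decomposition given by $\rho$ is thus the eigenspace decomposition, and $\Psi$ respects it. Hence $\Psi$ matches $\D f_0^{-1}$ with the submodule $\cN=\ker\rho_+$ of $\cO[1/f_1].$

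Finally $\D f_1^{-1}/\cN\simeq\delta_o.$ So $\cH^iDR(\cN)\to\cH^iDR(\D f_1^{-1})$ is onto, except for $i=5$ at $o.$ There the stalk of $R^5j_*\C$ is $H'=0.$ Therefore $\cN$ and $\D f_1^{-1}$ have the same image in every $R^ij_*\C.$
\end{proof}

\end{document}
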